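\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{times}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\de}{\mathrm{d}}
\newcommand{\GS}{\mathrm{GS}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\sph}{\mathrm{sp}}
\newcommand{\rd}{\mathrm{rad}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\bsig}{{\boldsymbol{\sigma}}}
\newcommand{\blambda}{{\boldsymbol{\lambda}}}

\title{On the Hessian Edge at Near-Ground States of Spherical Spin Glasses:\\ A Short Proof}
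\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Sellke proved that in even spherical spin glasses, the top Hessian eigenvalue at every near-ground state lies at the edge of the bulk spectrum. As a result, marginal stability is equivalent to a full replica symmetry breaking condition at overlap $1$.
We give a short proof of this theorem.
The Sudakov--Fernique inequality takes the place of interpolation bounds for vector spin glasses, and one trial function in the Parisi formula locates the edge.
A separate argument based on log-concavity removes the evenness assumption and also excludes outliers below the bulk.
\end{abstract}

\section{Introduction}

At any fixed point of the sphere, the Hessian of a spherical spin glass is a shifted GOE matrix, so its spectrum fills an interval and has no outliers.
A near-maximizer is not a fixed point. It is selected by the disorder from exponentially many candidates, and the selection could conceivably push a few eigenvalues out of the bulk.
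One such eigenvalue would be enough to turn a strongly concave peak into a flat ridge.
Sellke \cite{Sel} showed that in even models no eigenvalue escapes upward, and identified the bulk edge in terms of the Parisi formula.
The purpose of this note is to prove his theorem by a direct Gaussian comparison.

We adopt the setting of \cite{Sel}.
Let $G^{(p)}\in(\R^N)^{\otimes p}$, $p\geq 1$, be tensors whose entries are independent standard Gaussians. On $\cS_N=\{\bsig\in\R^N:\|\bsig\|^2=N\}$ consider
\[
H_N(\bsig)=\sum_{p\geq 1}\frac{\gamma_p}{N^{(p-1)/2}}\la G^{(p)},\bsig^{\otimes p}\ra,
\qquad \gamma_p\geq 0.
\]
Throughout, the mixture $\xi(q)=\sum_{p\geq1}\gamma_p^2q^p$ is non-linear and its radius of convergence exceeds $1$.
The ground state energy is $\GS_N=\max_{\cS_N}H_N/N$.
To describe its limit, let $\cK$ be the set of pairs $(\zeta,L)$ with $\zeta:[0,1)\to[0,\infty)$ non-decreasing and right-continuous, and $\int_0^1\zeta<L<\infty$. Put
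\[
\hat\zeta(q)=L-\int_0^q\zeta(u)\,\de u,
\qquad
\cQ(\zeta,L;\xi)=\frac12\Big(\xi'(0)L+\int_0^1\Big[\xi''(q)\hat\zeta(q)+\frac1{\hat\zeta(q)}\Big]\de q\Big).
\]
We quote the zero-temperature Parisi formula in the form used in \cite{Sel}.

\begin{proposition}[{\cite[Theorem 1]{CS}}]
\label{prop:parisi}
As $N\to\infty$, $\GS_N$ converges in probability to $\GS(\xi)=\min_{\cK}\cQ(\cdot\,;\xi)$, and the minimizer is unique.
\end{proposition}

From now on $(\zeta,L)$ is this minimizer.

\subsection{Main Results}

Define
\[
\kappa=\sqrt{\xi''(1)},
\qquad
r(\xi)=\kappa^2\hat\zeta(1)+\hat\zeta(1)^{-1},
\qquad
\lambda_\pm(\xi)=\pm2\kappa-r(\xi),
\]
and let $A_\delta=\{\bsig\in\cS_N:H_N(\bsig)/N\geq\GS(\xi)-\delta\}$ be the set of $\delta$-approximate ground states.
The eigenvalues of a symmetric matrix are listed as $\blambda_1\geq\blambda_2\geq\cdots$, and $\nabla^2_\sph H_N$ is the $(N-1)\times(N-1)$ Riemannian Hessian; see \eqref{eq:hessian}.
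``With probability $1-e^{-cN}$'' means with at least this probability for all large $N$, where $c>0$ may depend on every parameter other than $N$. Constants $C$ depend only on $\xi$.

The next three statements are Proposition 1.2, Theorem 1.3 and Corollary 1.4 of \cite{Sel}. The first locates the bulk.

\begin{proposition}
\label{prop:main}
Fix any $\xi$ and $\eps>0$. If $\delta>0$ is small enough, then with probability $1-e^{-cN}$ every $\bsig\in A_\delta$ satisfies $\|\nabla H_N(\bsig)-r(\xi)\bsig\|\leq\eps\sqrt N$ and
\[
\big|\blambda_{\lfloor\delta N\rfloor}(\nabla^2_\sph H_N(\bsig))-\lambda_+(\xi)\big|\leq\eps,
\qquad
\big|\blambda_{N-\lfloor\delta N\rfloor}(\nabla^2_\sph H_N(\bsig))-\lambda_-(\xi)\big|\leq\eps.
\]
\end{proposition}

The second is the main theorem. It covers all even $\xi$, and we allow an external field $\gamma_1>0$ as well.

\begin{theorem}
\label{thm:even}
Assume $\gamma_p=0$ for all odd $p\geq3$, and fix $\eps>0$. If $\delta>0$ is small enough, then with probability $1-e^{-cN}$ every $\bsig\in A_\delta$ satisfies
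\[
\big|\blambda_1(\nabla^2_\sph H_N(\bsig))-\lambda_+(\xi)\big|\leq\eps.
\]
\end{theorem}

Since $\lambda_+(\xi)=-\hat\zeta(1)(\kappa-\hat\zeta(1)^{-1})^2$, the edge is at zero exactly when $\hat\zeta(1)=1/\kappa$. In \cite{Sel} this identity is called \emph{full RSB endpoint behavior}.

\begin{corollary}
\label{cor:marginal}
Fix $\eps>0$ and let $\delta>0$ be small enough. With probability $1-e^{-cN}$, the following hold for all $\bsig\in A_\delta$.
\begin{enumerate}
\item If $\hat\zeta(1)=1/\kappa$, then the top $\lfloor\delta N\rfloor$ eigenvalues of $\nabla^2_\sph H_N(\bsig)$ lie in $[-\eps,\eps]$.
\item If $\hat\zeta(1)\neq1/\kappa$ and $\gamma_p=0$ for all odd $p\geq 3$, then $\blambda_1(\nabla^2_\sph H_N(\bsig))\leq\lambda_+(\xi)/2<0$.
\end{enumerate}
\end{corollary}

These three results are proved in full in Subsection~\ref{subsec:prelims} and Section~\ref{sec:proofs}.
No lemma of \cite{Sel} is used. The only spin glass input is Proposition~\ref{prop:parisi}, which is needed to define $\lambda_+(\xi)$ in the first place.

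Section~\ref{sec:general} is a supplement, on which the proofs above do not depend. By a different method it gives a stronger statement, which to our knowledge is new.

\begin{theorem}
\label{thm:general}
Fix any $\xi$ and $\eps>0$. If $\delta>0$ is small enough, then with probability $1-e^{-cN}$ every $\bsig\in A_\delta$ satisfies
\[
\big|\blambda_1(\nabla^2_\sph H_N(\bsig))-\lambda_+(\xi)\big|\leq\eps,
\qquad
\big|\blambda_{N-1}(\nabla^2_\sph H_N(\bsig))-\lambda_-(\xi)\big|\leq\eps.
\]
In particular, the second part of Corollary~\ref{cor:marginal} holds with no parity assumption.
\end{theorem}

\subsection{Connections to Earlier Work}

The only proof of Theorem~\ref{thm:even} known to us is the original one, which has two parts.
It finds $r(\xi)$ by differentiating the ground state energy under dilations of the sphere. This involves a compactness lemma for the Parisi minimizers, the envelope theorem, and an integration by parts that uses the stationarity conditions and the structure of the support of $\zeta$.
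It then bounds the top eigenvalue through a system of two replicas at overlap close to $1$. For this it inserts explicit matrix-valued order parameters into the vector spin glass bound of \cite{AZ} and expands the result.
We keep the idea of dilating the sphere, which is also related to \cite[Remark 2]{CS}. The rest of the first part is replaced by Lemma~\ref{lem:dilation}, and the second part by Proposition~\ref{prop:comparison}.

For special mixtures the Hessian at the ground state can be reached by the Kac--Rice formula; see \cite{ABC,BSZ} and especially \cite{XY}, which determines the extreme eigenvalues in $1$-RSB models. Typical Gibbs samples in generic finite-RSB models are treated in \cite{DS}. Replica predictions for related landscapes appear in \cite{FLD}.

Several ingredients below are borrowed.
Proposition~\ref{prop:comparison} is modeled on the classical comparison proof that the top GOE eigenvalue has mean at most $2$ \cite[Theorem II.11]{DSz}.
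Gheissari and Jagannath \cite[Section 2.1]{GJ} applied the Sudakov--Fernique inequality to the Hessian of a spherical spin glass, and obtained an $O(1)$ bound over the whole sphere. What we add is to compare the Hamiltonian and its Hessian jointly, which yields the sharp constant on $A_\delta$.
Lemma~\ref{lem:smooth} is standard, and Lemma~\ref{lem:bulk} is essentially due to Subag \cite{Sub}; we include their proofs.
Section~\ref{sec:general} uses an inequality of Harg\'e \cite{Har} and the log-concavity of the disorder given a Gibbs sample. The latter property has been used for concentration estimates, for instance in \cite{BM}. The resampling step there adapts an argument of Chatterjee, Dembo and Ding \cite{CDD}, whose relevance was suggested heuristically in \cite{Sel}.

\subsection{Proof Ideas}

Rescale the Hamiltonian to a function $h$ on the unit sphere. Its Riemannian Hessian is the tangential Euclidean Hessian $W(x)$, shifted by the radial derivative.
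The main task is to show $\blambda_1(W(x))\leq2\kappa+o(1)$ at near-maximizers.
For this we reward a large eigenvalue, by maximizing $h(x)+t\la v,W(x)v\ra$ over orthonormal pairs $(x,v)$.
The covariance of $h(y)$ and $\la v,W(x)v\ra$ equals $\xi''(\la x,y\ra)\la v,y\ra^2/N$. In an even model this is non-negative, and it vanishes when $y=x$.
Hence the dependence between the landscape and its Hessian only shrinks increments, and may be discarded in the Sudakov--Fernique inequality.
What remains is a gain of $2\kappa t$ from optimizing over $v$, plus an error $O(t^2)$. Taking $t=\sqrt\delta$ finishes the bound.

For the radial derivative, we observe that there is no need to differentiate the ground state energy. An upper bound on the maximum over slightly smaller and slightly larger spheres controls the radial derivative from both sides, and any trial function in the Parisi formula provides an upper bound.

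\subsection{Technical Preliminaries}
\label{subsec:prelims}

Let $S$ be the unit sphere of $\R^N$ and
\[
h(x)=\frac{H_N(\sqrt Nx)}{N}=\frac1{\sqrt N}\sum_{p\geq1}\gamma_p\la G^{(p)},x^{\otimes p}\ra,
\qquad\text{so that}\qquad
N\,\E[h(x)h(y)]=\xi(\la x,y\ra).
\]
We view $A_\delta$ as a subset of $S$. For $x\in S$, let $W(x)$ be the restriction of the quadratic form $\nabla^2h(x)$ to $x^\perp$, and let $\partial_\rd h(x)=\la x,\nabla h(x)\ra$. Then $\nabla H_N(\sqrt Nx)=\sqrt N\,\nabla h(x)$ and
\begin{equation}
\label{eq:hessian}
\nabla^2_\sph H_N(\sqrt Nx)=W(x)-\partial_\rd h(x)\,I.
\end{equation}

Besides Wigner's semicircle law, we use two textbook facts \cite{AT,BLM}.
\begin{itemize}
\item \emph{Sudakov--Fernique.} If $X,Z$ are continuous centered Gaussian processes on a compact metric space and $\E(X_i-X_j)^2\leq\E(Z_i-Z_j)^2$ for all $i,j$, then $\E\max X\leq\E\max Z$.
\item \emph{Concentration.} Let $F$ be an $\ell$-Lipschitz function of a standard Gaussian vector, or the maximum of a process as above whose variances are at most $\ell^2$. Then $\E e^{\theta(F-\E F)}\leq e^{\theta^2\ell^2/2}$ for all $\theta\in\R$. In particular, each tail of $F-\E F$ at distance $u$ has probability at most $e^{-u^2/2\ell^2}$.
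\end{itemize}
By concentration and Proposition~\ref{prop:parisi}, $\E\max_Sh\to\GS(\xi)$, and $\max_Sh$ is within any fixed distance of $\GS(\xi)$ with probability $1-e^{-cN}$.

Next we record the covariances of the Hessian. Let $x,y,v,w$ be unit vectors with $v\perp x$ and $w\perp y$, and write
\[
Y(x,v)=\la v,W(x)v\ra,\qquad
R=\la x,y\ra,\quad z=\la v,w\ra,\quad a=\la v,y\ra,\quad b=\la w,x\ra.
\]
Differentiating $\xi(\la x,y\ra)$ twice in $x$ along $v$, and then twice in $y$ along $w$, gives
\begin{align}
\label{eq:cov1}
N\,\E[Y(x,v)h(y)]&=\xi''(R)\,a^2,\\
\label{eq:cov2}
N\,\E[Y(x,v)Y(y,w)]&=2\xi''(R)\,z^2+4\xi'''(R)\,abz+\xi''''(R)\,a^2b^2.
\end{align}
When $x=y$ we have $a=b=0$. Thus for fixed $x$,
\begin{equation}
\label{eq:GOE}
W(x)\stackrel{d}{=}\kappa\,(B+B^\top)/\sqrt{2N},
\end{equation}
where $B$ is an $(N-1)\times(N-1)$ matrix of independent standard Gaussians.

\begin{lemma}
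\label{lem:smooth}
There are $\rho>1$ and $C$ such that the following event $K_N$ has probability $1-e^{-cN}$. One has $\|\nabla^kh(x)\|_\op\leq C$ for all $k\leq3$ and $\|x\|\leq\rho$, and every $\blambda_j(W(x))$ is a $C$-Lipschitz function of $x\in S$.
\end{lemma}

\begin{proof}
For unit vectors $x_i,y_i$, repeated use of $(1-\alpha)(1-\alpha')\geq0$ for $\alpha,\alpha'\in[-1,1]$ shows
\[
\|x_1\otimes\dots\otimes x_p-y_1\otimes\dots\otimes y_p\|^2=2-2\prod_i\la x_i,y_i\ra\leq\sum_i\|x_i-y_i\|^2.
\]
Sudakov--Fernique therefore bounds the mean of $\|G^{(p)}\|_\op=\max\la G^{(p)},x_1\otimes\dots\otimes x_p\ra$ by $p\sqrt N$. So $\|G^{(p)}\|_\op\leq2p\sqrt N$ except with probability $e^{-p^2N/2}$.
Choose $\rho>1$ with $\rho^2$ below the radius of convergence of $\xi$. A union bound over $p$ gives $\|\nabla^kh(x)\|_\op\leq2\sum_p\gamma_pp^{k+1}\rho^p<\infty$.
(By Borel--Cantelli, the same estimate shows that for each $N$ the series for $h$ converges almost surely in $C^3$ on this ball.)

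Given $x,y\in S$, take a planar rotation $O$ with $Ox=y$ and $\|O-I\|_\op=\|x-y\|$. It maps $x^\perp$ to $y^\perp$, and $\|O^\top\nabla^2h(y)O-\nabla^2h(x)\|_\op\leq C\|x-y\|$. Weyl's inequality gives the last claim.
\end{proof}

\begin{lemma}
\label{lem:bulk}
Fix $\eps>0$. If $\delta>0$ is small enough, then with probability $1-e^{-cN}$ every $x\in S$ satisfies
\[
|\blambda_{\lfloor\delta N\rfloor}(W(x))-2\kappa|\leq\eps,
\qquad
|\blambda_{N-\lfloor\delta N\rfloor}(W(x))+2\kappa|\leq\eps.
\]
\end{lemma}

\begin{proof}
Let $\psi:\R\to[0,1]$ be Lipschitz and set $M(x)=\frac1N\sum_j\psi(\blambda_j(W(x)))$.
By \eqref{eq:GOE} and Wigner's law, $\E M(x)\to\int\psi\,\de\nu$, where $\nu$ is the semicircle law on $[-2\kappa,2\kappa]$.
By the Hoffman--Wielandt inequality, $M(x)$ is an $O(1/N)$-Lipschitz function of $B$. A deviation of fixed size thus has probability at most $e^{-cN^2}$, which permits a union bound over a net of $S$ of any fixed mesh.
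On $K_N$ the function $M$ is $O(1)$-Lipschitz on $S$. Hence $\sup_S|M-\int\psi\,\de\nu|$ is below any fixed positive number with probability $1-e^{-cN}$.

Take $\psi$ positive exactly on $(2\kappa-\eps,\infty)$. For $\delta\leq\frac12\int\psi\,\de\nu$, we find at least $\delta N$ eigenvalues above $2\kappa-\eps$.
Next take $\psi=0$ on $(-\infty,2\kappa]$ and $\psi=1$ on $[2\kappa+\eps,\infty)$. We find at most $\delta N/2$ eigenvalues above $2\kappa+\eps$.
This proves the first bound. Applying it to $-h$ proves the second.
\end{proof}

\section{Proofs of Main Results}
\label{sec:proofs}

\subsection{Radial Derivative at Approximate Ground States}

For small $s\in\R$, the process $x\mapsto h(\sqrt{1+s}\,x)$ is a spherical spin glass with mixture $\xi_s(q)=\xi((1+s)q)$.

\begin{lemma}
\label{lem:dilation}
As $s\to0$ from either side, $\GS(\xi_s)\leq\GS(\xi)+\frac s2\,r(\xi)+o(|s|)$.
\end{lemma}

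\begin{proof}
Let $q_0=1-|s|$. Let $\varphi$ equal $\hat\zeta$ on $[0,q_0]$, and continue it linearly with slope $-\zeta(q_0)$ on $[q_0,1+|s|]$.
Since $\zeta$ is non-decreasing and integrable, $|s|\,\zeta(q_0)\leq\int_{q_0}^1\zeta\to0$. Therefore $\varphi=\hat\zeta(1)+o(1)$ uniformly on $[q_0,1+|s|]$, and in particular $\varphi>0$.

Consider the trial pair $\zeta_s(q)=\zeta(\min\{(1+s)q,q_0\})$ and $L_s=L/(1+s)$. It has $\hat\zeta_s(q)=\varphi((1+s)q)/(1+s)$, so it lies in $\cK$. Proposition~\ref{prop:parisi} and a change of variables give
\[
2\,\GS(\xi_s)\leq2\cQ(\zeta_s,L_s;\xi_s)=\xi'(0)L+\int_0^{1+s}\Big(\xi''\varphi+\frac1\varphi\Big).
\]
Subtract $2\,\GS(\xi)=2\cQ(\zeta,L;\xi)$. The contributions of $[0,q_0]$ cancel, leaving
\[
2\,\GS(\xi_s)-2\,\GS(\xi)\leq\int_{q_0}^{1+s}\Big(\xi''\varphi+\frac1\varphi\Big)-\int_{q_0}^1\Big(\xi''\hat\zeta+\frac1{\hat\zeta}\Big).
\]
Both integrands are $r(\xi)+o(1)$, and both intervals have length at most $2|s|$. So the right side is $s\,r(\xi)+o(|s|)$.
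\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
Fix a small $s>0$ and let $\delta\leq s^2$. With probability $1-e^{-cN}$ the event $K_N$ holds, $\max_Sh\leq\GS(\xi)+\delta$, and $\max_{x\in S}h(\sqrt{1\pm s}\,x)\leq\GS(\xi_{\pm s})+s^2$ for both signs.
For $x\in A_\delta$, Taylor's theorem and Lemma~\ref{lem:dilation} then give
\[
\GS(\xi)\pm\frac s2\,\partial_\rd h(x)-Cs^2
\;\leq\;h(\sqrt{1\pm s}\,x)
\;\leq\;\GS(\xi)\pm\frac s2\,r(\xi)+o(s),
\]
where the $o(s)$ term depends only on $\xi$ and $s$. If $s$ is small depending on $(\xi,\eps)$, the two signs together yield
\begin{equation}
\label{eq:radial}
|\partial_\rd h(x)-r(\xi)|\leq\eps/2\qquad\text{for all }x\in A_\delta.
\end{equation}
The eigenvalue bounds follow from \eqref{eq:hessian}, \eqref{eq:radial} and Lemma~\ref{lem:bulk}.

It remains to bound the tangential gradient. For $x\in A_\delta$ and a unit vector $v\perp x$, we have $h(x\cos\theta\pm v\sin\theta)\leq h(x)+2\delta$. Expanding at $\theta=\delta^{1/3}$ gives
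\[
\pm\theta\la\nabla h(x),v\ra+\frac{\theta^2}2\big(Y(x,v)-\partial_\rd h(x)\big)\leq C\theta^3.
\]
The coefficient of $\theta^2$ is bounded on $K_N$, so $|\la\nabla h(x),v\ra|\leq C\delta^{1/3}$. With \eqref{eq:radial}, this proves the gradient bound. Averaging over the two signs also gives, for later use,
\begin{equation}
\label{eq:near-concave}
\blambda_1(\nabla^2_\sph H_N(\sqrt Nx))\leq C\delta^{1/3}.\qedhere
\end{equation}
\end{proof}

\subsection{No Upward Outliers in Even Models}

The following non-asymptotic inequality is the heart of the proof.

\begin{proposition}
\label{prop:comparison}
Assume $\gamma_p=0$ for all odd $p\geq3$, and let $K=6\xi'''(1)/(\xi(1)-\gamma_1^2)$. For all $N\geq2$ and $t\geq0$,
\[
\E\max_{x\in S}\big[h(x)+t\blambda_1(W(x))\big]\leq\sqrt{1+Kt^2}\;\E\max_{x\in S}h(x)+2\kappa t.
\]
\end{proposition}

\begin{proof}
Let $g\in\R^N$ be a standard Gaussian vector independent of $h$. On the set of orthonormal pairs $(x,v)$ we compare
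\[
X(x,v)=h(x)+tY(x,v)
\qquad\text{and}\qquad
Z(x,v)=\sqrt{1+Kt^2}\,h(x)+\frac{2\kappa t}{\sqrt N}\la g,v\ra.
\]
The left side of the claim is $\E\max X$. Since $\E\|g\|\leq\sqrt N$, the right side is at least $\E\max Z$. By Sudakov--Fernique it suffices to compare increments.

Fix two pairs $(x,v)$ and $(y,w)$, with $R,z,a,b$ as in Subsection~\ref{subsec:prelims}. Set $D_h=h(x)-h(y)$ and $D_Y=Y(x,v)-Y(y,w)$.
By assumption $\xi''$ and $\xi''''$ are even and non-negative on $[-1,1]$. So \eqref{eq:cov1} shows that the cross term has a favorable sign:
\begin{equation}
\label{eq:cross}
N\,\E[D_hD_Y]=-\xi''(R)(a^2+b^2)\leq0.
\end{equation}
Next, \eqref{eq:cov2} gives
\[
N\,\E D_Y^2=4\kappa^2(1-z^2)+4\big(\xi''(1)-\xi''(R)\big)z^2-8\xi'''(R)\,abz-2\xi''''(R)\,a^2b^2.
\]
The last term is non-positive. For the other three we use, in order,
\[
1-z^2\leq2(1-z)=\|v-w\|^2,
\qquad
\xi''(1)-\xi''(|R|)\leq\xi'''(1)(1-R^2),
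\qquad
a^2,b^2\leq1-R^2.
\]
The last of these is Bessel's inequality for the orthonormal pairs $(x,v)$ and $(y,w)$. Hence
\[
N\,\E D_Y^2\leq4\kappa^2\|v-w\|^2+12\,\xi'''(1)(1-R^2).
\]
On the other hand $N\,\E D_h^2=2(\xi(1)-\xi(R))\geq2(\xi(1)-\gamma_1^2)(1-R^2)$, because $R^p\leq R^2$ for even $p$. So the last term in the display is at most $KN\,\E D_h^2$. Combining this with \eqref{eq:cross},
\[
\E(D_h+tD_Y)^2\leq(1+Kt^2)\,\E D_h^2+\frac{4\kappa^2t^2}N\|v-w\|^2=\E\big(Z(x,v)-Z(y,w)\big)^2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:even}]
Take $t=\sqrt\delta$. The process $X$ has variance $(\xi(1)+2\kappa^2\delta)/N$. By Proposition~\ref{prop:comparison} and concentration, with probability $1-e^{-cN}$,
\[
h(x)+\sqrt\delta\,\blambda_1(W(x))\leq\Big(1+\frac{K\delta}2\Big)\GS(\xi)+2\kappa\sqrt\delta+\delta
\qquad\text{for all }x\in S.
\]
For $x\in A_\delta$ we have $h(x)\geq\GS(\xi)-\delta$, and therefore
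\[
\blambda_1(W(x))\leq2\kappa+\Big(2+\frac{K\,\GS(\xi)}2\Big)\sqrt\delta.
\]
By \eqref{eq:hessian} and \eqref{eq:radial}, this gives $\blambda_1(\nabla^2_\sph H_N)\leq\lambda_+(\xi)+\eps$ on $A_\delta$ when $\delta$ is small.
The matching lower bound follows from $\blambda_1\geq\blambda_{\lfloor\delta N\rfloor}$ and Proposition~\ref{prop:main}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:marginal}]
In the first case $\lambda_+(\xi)=0$, and we combine Proposition~\ref{prop:main} with \eqref{eq:near-concave}. In the second case, apply Theorem~\ref{thm:even} with $|\lambda_+(\xi)|/2$ in place of $\eps$.
\end{proof}

\section{Alternate Proof for General Mixtures}
\label{sec:general}

The sign in \eqref{eq:cross} can fail when odd interactions are present, and it is the wrong sign for the lower edge.
To prove Theorem~\ref{thm:general} we bound the width of the spectrum instead. For a $C^2$ function $f$ and $x\in S$, let $\Delta(f,x)$ be the largest minus the smallest eigenvalue of $\nabla^2f(x)$ restricted to $x^\perp$.
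This is a seminorm in $f$, it is at most $2\|\nabla^2f(x)\|_\op$, and it does not change when a multiple of the identity is added to the restricted Hessian.
Define also
\[
\Delta_*(f)=\min\{\Delta(f,x):x\text{ maximizes }f\text{ on }S\}.
\]
This is lower semicontinuous in the $C^2$ norm, hence measurable.
The bulk already accounts for a width of $4\kappa$. We show that the full width is no larger, first at an exact maximizer and then on all of $A_\delta$.
We need one more general fact about Gaussian measures.

\begin{proposition}[{\cite[Theorem 1.1]{Har}}]
\label{prop:harge}
Let $G$ be a standard Gaussian vector in $\R^d$. Let $\Lambda:\R^d\to[0,\infty)$ be log-concave with $\E\Lambda(G)=1$, and set $m=\E[G\Lambda(G)]$. Then every convex $F:\R^d\to[0,\infty)$ satisfies $\E[F(G-m)\Lambda(G)]\leq\E F(G)$.
\end{proposition}

\begin{lemma}
\label{lem:exact}
For every $\xi$, $N\geq2$ and $\eps>0$, we have $\bbP[\Delta_*(h)\geq4\kappa+\eps]\leq e^{-\eps^2N/8\kappa^2}$.
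\end{lemma}

\begin{proof}
Fix $x_1\in S$ and $\theta\geq0$. Suppose first that finitely many $\gamma_p$ are non-zero, so that $h=h_G$ depends linearly on a finite-dimensional standard Gaussian vector $G$.
For $\beta>0$ let $\de\mu_\beta=e^{\beta h}\,\de\mu_0/Z(G)$ be the Gibbs measure, where $\mu_0$ is uniform on $S$, and put $\Lambda(G)=e^{\beta h_G(x_1)}/Z(G)$. Rotational invariance gives $\E\Lambda(G)=1$ and
\[
\E\int e^{\theta\Delta(h,x)}\,\de\mu_\beta(x)=\E\big[F(G)\Lambda(G)\big],
\qquad F(G)=e^{\theta\Delta(h_G,x_1)}.
\]
The function $F$ is convex, and $\Lambda$ is log-concave because $\log Z$ is convex.

The orthogonal maps of $\R^N$ fixing $x_1$ act orthogonally on $G$ and preserve $\Lambda$. They therefore fix $m=\E[G\Lambda(G)]$.
It follows that the restriction of $\nabla^2h_m(x_1)$ to $x_1^\perp$ commutes with every orthogonal map of $x_1^\perp$, and is a multiple of the identity. Thus $F(G-m)=F(G)$, and Proposition~\ref{prop:harge} yields
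\begin{equation}
\label{eq:domination}
\E\int e^{\theta\Delta(h,x)}\,\de\mu_\beta(x)\leq\E e^{\theta\Delta(h,x_1)}\leq\exp\Big(4\kappa\theta+\frac{2\kappa^2\theta^2}N\Big).
\end{equation}
The second inequality is concentration. Indeed $\Delta(h,x_1)$ is a $2\kappa/\sqrt N$-Lipschitz function of $B$ in \eqref{eq:GOE}. Its mean is $2\,\E\blambda_1(W(x_1))\leq4\kappa$, by Sudakov--Fernique and the bound $N\,\E(Y(x_1,v)-Y(x_1,w))^2\leq4\kappa^2\|v-w\|^2$ from \eqref{eq:cov2}.

For general $\xi$, apply \eqref{eq:domination} with $\beta=n$ to the sum $h_n$ of the terms of $h$ with $p\leq n$. Truncation does not increase $\kappa$.
Let $n\to\infty$ with $N$ fixed. Almost surely $h_n\to h$ in $C^2$, so the Gibbs measures concentrate on any neighborhood of the set of maximizers of $h$.
By Fatou's lemma, $\E e^{\theta\Delta_*(h)}$ is at most the right side of \eqref{eq:domination}. Markov's inequality with $\theta=\eps N/4\kappa^2$ completes the proof.
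\end{proof}

To pass to near-maximizers, we resample a small part of the disorder and tilt the new part toward a given point of $A_\delta$. The tilt moves the maximizer close to that point. Its cost in probability is too small to offset Lemma~\ref{lem:exact}.

\begin{lemma}
\label{lem:transfer}
Fix $\eps>0$. If $\delta>0$ is small enough, then with probability $1-e^{-cN}$ every $x\in A_\delta$ satisfies $\Delta(h,x)\leq4\kappa+\eps$.
\end{lemma}

\begin{proof}
Let $x_0=x_0(h)$ be a measurable choice of maximizer of $\Delta(h,\cdot)$ over $A_\delta$, or a fixed point of $S$ if $A_\delta$ is empty.
Put $s=\sqrt\delta$ and $u=\eps/(8\kappa\sqrt{\xi(1)})$. With $\tilde h$ an independent copy of $h$, define
\[
f=\sqrt{1-s^2}\,h+s\tilde h,
\qquad
f_+=f+su\,\xi(\la x_0,\cdot\,\ra).
\]
Note that $f$ has the law of $h$. Given $h$, the Cameron--Martin formula says that the law of $\tilde h+u\xi(\la x_0,\cdot\,\ra)$ has density $\Lambda=\exp(uN\tilde h(x_0)-u^2N\xi(1)/2)$ with respect to that of $\tilde h$. Moreover $\E\Lambda^2=e^{u^2N\xi(1)}=e^{\eps^2N/64\kappa^2}$.
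By Cauchy--Schwarz and Lemma~\ref{lem:exact},
\[
\bbP\big[\Delta_*(f_+)\geq4\kappa+\eps/2\big]
=\E\big[\Lambda\,\mathbf 1\{\Delta_*(f)\geq4\kappa+\eps/2\}\big]
\leq e^{\eps^2N/128\kappa^2}\,e^{-\eps^2N/64\kappa^2}.
\]
Hence the following hold together with probability $1-e^{-cN}$: some maximizer $y$ of $f_+$ has $\Delta(f_+,y)\leq4\kappa+\eps/2$; both $h$ and $\tilde h$ satisfy the bounds of Lemma~\ref{lem:smooth}; $\max_Sf\leq\GS(\xi)+s^2$; and $\tilde h(x_0)\geq-s$.
We work on this event and assume $A_\delta\neq\emptyset$.

Since $x_0\in A_\delta$, we have $f(x_0)\geq\GS(\xi)-Cs^2$. The inequality $f_+(y)\geq f_+(x_0)$ now gives
\[
su\big(\xi(1)-\xi(\la x_0,y\ra)\big)\leq f(y)-f(x_0)\leq Cs^2.
\]
Fix $p$ with $\gamma_p>0$, odd if possible. Then $1-\la x_0,y\ra^p\leq Cs/u$.
If $p$ is odd, $y$ is within $C\sqrt{s/u}$ of $x_0$. Otherwise $y$ is within this distance of $x_0$ or $-x_0$; but then $h$ is even and $\Delta(h,-x_0)=\Delta(h,x_0)$.
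Finally $\|\nabla^2(f_+-h)\|_\op\leq Cs(1+u)$ on $S$. By Lemma~\ref{lem:smooth},
\[
\Delta(h,x_0)\leq\Delta(h,y)+C\sqrt{s/u}\leq\Delta(f_+,y)+Cs(1+u)+C\sqrt{s/u}.
\]
As $u$ does not depend on $s$, the right side is at most $4\kappa+\eps$ when $\delta$ is small.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Apply Lemmas~\ref{lem:bulk} and \ref{lem:transfer} with $\eps/4$. For $x\in A_\delta$ they give
\[
\blambda_1(W(x))\geq2\kappa-\frac\eps4,
\qquad
\blambda_{N-1}(W(x))\leq-2\kappa+\frac\eps4,
\qquad
\blambda_1(W(x))-\blambda_{N-1}(W(x))\leq4\kappa+\frac\eps4.
\]
So the two extreme eigenvalues of $W(x)$ are within $\eps/2$ of $2\kappa$ and $-2\kappa$ respectively. The theorem follows from \eqref{eq:hessian} and \eqref{eq:radial}.
\end{proof}

\end{document}
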